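# Optimal Romeo-and-Juliet Queries in a Simple Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two people in a simple $n$-gon want to see each other while minimizing the longer of the two distances they travel. Ahn, Oh, Schlipf, Stehn and Strash answer such queries in $O(\log^2 n)$ time after linear preprocessing. We reduce the query time to $O(\log n)$, which is optimal, and keep the preprocessing linear. The bound also holds for unequal speeds and head starts. It yields $(1+\varepsilon)$-approximate min-sum queries in $O(\varepsilon^{-1}\log n)$ time.

## 1. Introduction

Let $P$ be a simple polygon with $n$ vertices. Write $\pi(p,q)$ for the shortest path (geodesic) in $P$ and $d(p,q)$ for its length. Given $s,t\in P$, the *quickest pair-visibility problem* asks for mutually visible points $s',t'$ that minimize the maximum, or the sum, of $d(s,s')$ and $d(t,t')$.

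**Previous results.** Wynters and Mitchell [15] studied the problem in polygons with holes. For simple polygons, Ahn et al. [1] solved both variants in optimal $O(n)$ time, including weighted versions of min-max. They also answered min-max queries in $O(\log^2 n)$ time after $O(n)$ preprocessing, and left min-sum queries open. To our knowledge this query bound has not been improved. Logarithmic query time is known for the one-sided problem, in which only $s$ moves and $s$ is fixed in advance [2].

**New results.**

**Theorem 1.** *A simple $n$-gon can be preprocessed deterministically in $O(n)$ time and space so that the following query takes $O(\log n)$ worst-case time. Given $s,t\in P$ and strictly increasing affine functions $\kappa_s,\kappa_t$, find mutually visible $s',t'$ minimizing*
$$\max\{\kappa_s(d(s,s')),\ \kappa_t(d(t,t'))\}.$$
*The query time is optimal in the algebraic computation tree model.*

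**Corollary 2.** *The same structure returns a $(1+\varepsilon)$-approximate min-sum solution in $O(\varepsilon^{-1}\log n)$ time, for any $\varepsilon\in(0,1]$ given with the query.*

Theorem 1 implies all the min-max bounds of [1]. Exact min-sum queries remain open.

**Method.** The optimum depends on several interlocking binary searches, and nesting them costs $\log^2 n$. Tentative prune-and-search [10] removes such nesting for three explicitly given monotone functions. Here there are more searches, and the visible parts of the boundary are not explicitly given.

We keep a constant-size summary of each search range and repeatedly solve the problem on the summaries. The answer may be wrong. When it is, one of the few cells that it relied on contains a feature of the true solution, so splitting these cells makes progress. The accounting is in the spirit of Clarkson's iterative reweighting [5]. The rotating line of sight is from [1].

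## 2. Preliminaries

We use a real RAM that can find roots of polynomials of bounded degree. We assume general position: no three of the vertices and query points are collinear. We use two groups of standard facts [7, 12, 13].

**(G1)** A locally shortest path is the unique geodesic between its ends. Two geodesics meet in a connected set. Geodesics from one source do not cross, so their left-to-right order is the clockwise order of their ends on $\partial P$. The last common point of two of them is their *junction*. The left turns of a geodesic between boundary points lie, in order, on the boundary arc to its left. The distance from a point is convex along any segment in $P$.

**(G2)** The geodesics joining three points enclose a possibly empty pseudo-triangle, their *core*. Its corners are the three junctions, and its sides are convex chains bulging inward. A *tangent* is a line that is tangent to a side or enters the core at a corner. There is exactly one tangent of each slope, and any two tangents meet in the core. Hence a line that is tangent to one side, or crosses it twice, meets each other side at most once. If two of the points see each other, the core is the *funnel* from the third point to their segment.

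After $O(n)$ preprocessing [4, 6, 8, 9], each of the following takes $O(\log n)$ time:

- shooting a ray;
- finding a junction and its incident edges (see also [11, §3.1]);
- finding the point of a segment that is geodesically closest to a given point;
- obtaining $\pi(p,q)$ as a binary search tree of height $O(\log n)$, in which moving to a child takes $O(1)$ time and gives an edge together with its distance from $p$ (see also [14, Lemma 2]).

**Guessing.** To *guess* an object is to compute $O(1)$ candidates, one of them correct, and to continue with each. A query makes $O(1)$ guesses. A branch that exceeds its time bound or meets inconsistent data is abandoned. We evaluate the proposals of the surviving branches exactly and return the best. It therefore suffices to analyze the correct branch.

## 3. Searching several lists at once

A *list* is an interval divided into *atoms* by separators. It is given as a binary tree of height $O(\log n)$ with constant-time access to children. Restricting a list to a subinterval merely makes some atoms empty. A *cell* is a union of consecutive atoms.

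**Lemma 3.** *Consider $O(1)$ lists containing $O(1)$ unknown target atoms, and an unknown interval $Z$ of an ordered set. Suppose that a procedure, given any partition of the lists into cells, marks at most $M$ cells and reports at most $M$ values, so that*

> *a marked cell contains a target, or a reported value lies in $Z$.*

*Suppose that $M$ is a constant independent of the partition, and that the running time is bounded by a function of the number of cells. Then in $O(\log n)$ time we can guess a target atom or a value in $Z$.*

*Proof.* Let $N\ge1$ bound the number of targets, let $H\ge 1$ bound the tree heights, and put $K=8NM$. Represent each list by an ordered forest whose trees are its cells. Initially the forest is the given tree. Perform $R=4NH$ rounds:

1. Run the procedure.
2. Replace each marked tree that is not a leaf by its two subtrees.
3. In any forest with more than $2K$ trees, link consecutive pairs of trees under new roots.

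Each round takes constant time. After linking, a forest has at most $K+M$ trees, so it is linked at most once in $4N$ rounds. Linking increases the depth of a leaf by at most one.

The total depth of the targets starts at most $NH=R/4$, and linking adds at most $R/4$ overall. So it is decreased in at most $R/2$ rounds. In every other round, a marked tree is itself a target leaf, or a reported value lies in $Z$.

Keep one record of the marked leaves for each list, and one record of the reported values. Each record has at most $MR$ entries. In some record, at least $R/(2N+2)$ entries equal one target or lie in $Z$. These entries are consecutive in sorted order. Use linear-time selection to extract from each record the entries whose ranks are multiples of $\lceil R/(2N+2)\rceil$. This gives $O(1)$ candidates, one of them correct. ∎

We say that a procedure *hits* if it marks a cell containing a target.

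**Switches.** We will search an interval with a Boolean test that need not be monotone. Write $\beta\pm0$ for a generic value infinitesimally above or below $\beta$. Declare the left end of the interval false and the right end true. A *switch* is a false probe followed immediately by a true one. There are two versions.

- *Discrete search.* The probes are $\beta+0$ for the cell boundaries $\beta$ inside the interval. We mark the cell between the two probes of the switch.
- *Continuous search.* The interval lies in one known atom, and all $\beta\pm0$ are probes. The two probes of a switch belong to the same $\beta$.

With a bounded number of cells, each of our tests consists of boundedly many sign evaluations of algebraic functions of bounded degree. So either kind of switch can be found in constant time.

The tests may mark cells themselves. **We keep only the marks made at the two probes of the chosen switch.** This keeps the number of marks independent of the number of cells.

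## 4. Lines of sight

### 4.1 The optimal parameter

Assume that $s$ does not see $t$, and write $\pi=\pi(s,t)$. Following [1], roll a directed tangent line $\lambda(\tau)$, $0\le\tau\le T$, along $\pi$ from its first edge to its last. The line rotates about one vertex at a time, its *pivot*. A parameter is stored as a pivot and a direction.

Let $\ell(\tau)$ be the maximal segment of $\lambda(\tau)$ in $P$ through the pivot. Let $B(\tau)$ be its backward half, directed away from the pivot. Put
$$f(\tau)=d(s,\ell(\tau)),\qquad g(\tau)=d(t,\ell(\tau)),\qquad D=\kappa_s\circ f-\kappa_t\circ g .$$

"Generic" will mean outside a finite set of exceptional values. For generic $\tau$, the backward half cuts off a part of $P$ containing $s$, and the forward half cuts off a part containing $t$.

The function $f$ is nondecreasing and $g$ is nonincreasing [1, §5], with $f(0)=g(T)=0$. Both are lower semicontinuous, because a limit of segments in $P$ lies in $P$. Define $\tau^*=\sup(\{0\}\cup\{\tau:D(\tau)<0\})$.

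**Lemma 4** (cf. [1, Lemma 1]). *The points of $\ell(\tau^*)$ closest to $s$ and to $t$ form an optimal solution.*

*Proof.* Let $s'$ see $t'$. We claim that some $\tau$ has $f(\tau)\le d(s,s')$ and $g(\tau)\le d(t,t')$. Otherwise, by monotonicity and semicontinuity, both inequalities fail at some generic $\tau$. Then $s'$ and $t'$ lie in the two parts cut off by $\ell(\tau)$. The segment $s't'$ would have to reach $\lambda(\tau)$ from one side and return to that side, which is impossible.

So it suffices to minimize $\max\{\kappa_s\circ f,\kappa_t\circ g\}$. This function is nonincreasing before $\tau^*$, nondecreasing after $\tau^*$, and lower semicontinuous. ∎

### 4.2 Windows

A *window* is an open parameter interval with two properties.

- **(W1)** On its closure, $\lambda$ turns in one sense by at most $90^\circ$, and any two of the segments $\ell(\cdot)$ intersect.
- **(W2)** For generic parameters, the point closest to $s$ is either always the same pivot (we call $s$ *idle*) or never the pivot. The same holds for $t$.

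**Lemma 5.** *In $O(\log n)$ time we can guess $\tau^*$ or a window containing it.*

*Proof.* Find the edge $vv'$ of $\pi$ on which $\kappa_s(d(s,\cdot))-\kappa_t(d(t,\cdot))$ changes sign. If it is always positive take the first edge, and if it is always negative take the last. Let $\tau_0$ be the parameter of this edge. Guess whether $\tau^*$ is equal to, above or below $\tau_0$. The last two cases are symmetric, so suppose $\tau^*>\tau_0$.

Extend the edge beyond $v'$ to a point $y\in\partial P$. For generic $\tau\in(\tau_0,\tau^*)$,
$$\kappa_s(f(\tau))\le\kappa_t(g(\tau))\le\kappa_t(d(t,v'))\le\kappa_s(d(s,v')).$$
So either the pivot is $v'$, or the shortest path from $s$ to $B(\tau)$ avoids $v'$. In the latter case $vv'$ lies on a side of the funnel from $s$ to $B(\tau)$. In both cases $v'y$ meets $B(\tau)$.

Hence $\lambda(\tau)$ is a tangent of the funnel from $t$ to $v'y$, touching the side that lies on $\pi$. The parameters with this property form an interval starting at $\tau_0$. Its other end can be read off from the funnel's apex and the edges incident to it. By (G2), on this interval $\lambda$ turns in one sense by less than $180^\circ$, and any two of the segments intersect. Cutting at the axis directions gives (W1).

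The pivot is the closest point to $s$ exactly when $\lambda$ has turned by at least $90^\circ$ from the edge entering the pivot. Within one piece this happens only on a subinterval belonging to the first pivot. The same reasoning applies to $t$, so $O(1)$ further cuts give (W2). Guess a piece or an endpoint of one. ∎

Fix a window $J_0=(\theta_1,\theta_2)$ containing $\tau^*$. We describe everything for $s$. The constructions for $t$ are mirror images.

Assume that $\lambda$ turns clockwise. Measure directions clockwise, and identify a parameter $\theta$ with the direction of $\lambda(\theta)$. *Below* $\lambda(\theta)$ means on its right. One may picture $\lambda(\theta)$ pointing east, with $\pi$ touching it from the south.

For $\theta<\theta'$, the chord $B(\theta)$ lies below $\lambda(\theta')$, except possibly at its pivot. So the *near parts*, which the chords $B(\theta)$ cut off and which contain $s$, are nested. The end $x(\theta)$ of $B(\theta)$ therefore moves clockwise along $\partial P$, possibly with jumps.

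Order $\partial P$ clockwise from the first pivot of the window. The *wall* is the open arc between the limits of $x(\theta)$ at $\theta_1$ and at $\theta_2$. For a wall point $w$ let
$$\operatorname{time}(w)=\inf\{\theta:x(\theta)>w\}.$$
This parameter is given by the first edge of $\pi(t,w)$ off $\pi$, so one junction query computes it.

Suppose that $s$ is not idle, and let $\gamma(\theta)$ be the shortest path from $s$ to $B(\theta)$. The funnel from $s$ to $B(\theta)$ has its right side on $\pi$. Its left side turns left at vertices that precede $x(\theta)$. We have:

**(S)** *The path $\gamma(\theta)$ ends at $x(\theta)$ or is perpendicular to $B(\theta)$. Its edges off $\pi$ have directions in $[\theta-90^\circ,\theta_1]$.*

The first statement and the lower bound follow from optimality. For the upper bound, the geodesic that leaves $\pi$ along $\lambda(\theta_1)$ meets $B(\theta)$ by (W1). At the meeting point the distance from $s$ increases toward the pivot. By convexity, $\gamma(\theta)$ lies weakly left of that geodesic.

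If $s$ is not idle, then $f$ is strictly increasing, since $\gamma(\theta')$ meets $B(\theta)$ before it ends when $\theta<\theta'$. The points $s$ and $t$ cannot both be idle, since then $D$ would be constant around $\tau^*$. So $D$ is strictly increasing on $J_0$.

**For the analysis only,** fix generic $\theta^-<\tau^*<\theta^+$ in $J_0$. Then
$$D(\theta^-)<0<D(\theta^+).\tag{1}$$
We will guess a parameter in $[\theta^-,\theta^+]$. This suffices: the finite set of all proposals does not depend on $\theta^\pm$, so it must contain $\tau^*$.

Write $x^\pm=x(\theta^\pm)$ and $\gamma^\pm=\gamma(\theta^\pm)$. Let $\Gamma$ be $\gamma^-$ with its last edge extended to a point $h\in\partial P$. Then $h\ge x^-$, and $h$ is not a vertex.

### 4.3 Fans

For $\theta_c\in[\theta_1,\theta_2)$, let $C$ be the limit of $B(\theta)$ as $\theta\downarrow\theta_c$, and let $m$ be its end. For each $\alpha\in(\theta_c-180^\circ,\theta_c]$, the funnel from $s$ to $C$ has one tangent of direction $\alpha$. Let $o(\alpha)$ be its point of tangency, or the apex if the funnel is flat. The *ray $\alpha$* starts at $o(\alpha)$ and has direction $\alpha$.

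These rays form the *fan at $\theta_c$*. They all pass through $C$, and rays with larger $\alpha$ lie further right. The fan is a list whose separators are the edges of the funnel.

A ray *reaches* a chord if it meets the chord before leaving $P$. By (W1), the ray $\theta_c$ reaches every later chord $B(\theta)$. Geodesics from $s$ that pass beyond $C$ weakly left of this ray leave $C$ along rays of the fan.

For $\theta>\theta_c$, let $\varphi(\alpha,\theta)$ be $d(s,o(\alpha))$ plus the distance along ray $\alpha$ to the line $\lambda(\theta)$, ignoring obstacles.

**Lemma 6.**

*(a) The function $\varphi(\cdot,\theta)$ is nondecreasing on $[\theta-90^\circ,\theta_c]$.*

*(b) If $\theta_c<\theta'\le\theta$, the ray $\alpha'$ reaches $B(\theta')$, and $\alpha'\le\alpha\le\theta_c$, then $\varphi(\alpha,\theta)\ge f(\theta')$.*

*Proof.* (a) Each ray rises relative to $\lambda(\theta)$ and passes through $C$. So its origin lies at some depth $\delta\ge0$ below $\lambda(\theta)$. Within an atom, $\varphi$ equals a constant plus $\delta/\sin(\theta-\alpha)$. It is continuous across separators.

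(b) The rays $\alpha'$ and $\theta_c$ both reach $B(\theta')$. Hence so does ray $\alpha$, which lies between them. It does so at a point weakly below $\lambda(\theta)$. ∎

## 5. Locating a ray on the wall

### 5.1 Prepared sequences

Let $W=(w_0,\dots,w_k)$ be vertices in clockwise order, and let $\Pi=\pi(w_0,w_k)$. We view $W$ as a list whose atoms are the *gaps*, the arcs between consecutive members. Call $W$ *prepared* if the following are available in constant time, together with their distances from $w_0$ or $w_k$ along the paths concerned:

- for each $j$, the corners of the core of $w_0,w_k,w_j$, and the path edges incident to them;
- for $i<j$, the first edge $e(i,j)$ of $\pi(w_0,w_j)$ that is not on $\pi(w_0,w_i)$, if there is one;
- the mirror-image edges for the source $w_k$.

Preparing $W$ takes $O(k)$ junction queries and $O(k\log k)$ further time. Indeed, for each $l$ store the junction of $\pi(w_0,w_l)$ and $\pi(w_0,w_{l+1})$, and the edge leaving it toward $w_{l+1}$. Since geodesics do not cross, $e(i,j)$ is the edge stored for the last $l\in[i,j)$ whose junction is closest to $w_0$. A range-minimum table finds this $l$.

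**Lemma 7.** *After $O(n)$ preprocessing, every wall has a hierarchy of subarcs of constant depth with the following properties.*

- *The root is the wall, and each leaf lies in one edge of $P$.*
- *Each internal node is cut at vertices. Either it has $O(1)$ children, or its children are the gaps of a prepared sequence of wall vertices.*
- *The subdivision of a node is available in $O(\log n)$ time.*

*Proof.* Cut a triangulation of $P$ along $O(n/\log^3n)$ diagonals into pieces of size $O(\log^3n)$. Build the structures of Section 2 for each piece. Call the ends of these diagonals *principal*, and number them clockwise, going twice around $P$. Prepare the following sequences of principal vertices, whenever they span less than a full turn:

- every dyadic interval of indices;
- for every index, every prefix of the sequence obtained by repeatedly adding the lowest set bit, and likewise for subtracting it.

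Their total length is $O(n/\log n)$, so this takes $O(n)$ time.

Cut the wall at its first and last vertices, at its first and last principal vertices, and at the principal vertex whose index is divisible by the largest power of two. The two middle parts are spanned by sequences of the second kind. Their gaps are spanned by sequences of the first kind.

Every remaining arc has $O(\log^3n)$ vertices and lies on a single piece. Geodesics between its vertices stay in that piece. At query time, split such an arc evenly into at most $\lceil\sqrt{\log n}\,\rceil$ gaps. Prepare this sequence inside the piece, in $O(\sqrt{\log n}\,\log\log n)$ time. After $O(1)$ such levels the gaps are edges. ∎

### 5.2 Ray shooting whose errors cause hits

Fix a prepared sequence $W$ on the wall. We use the generic members of two families of rays, each ordered by direction.

1. The chords $B(\theta)$ with $\operatorname{time}(w_0)<\theta<\operatorname{time}(w_k)$.
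2. The rays $\alpha\in(\alpha_{\rm lo},\alpha_{\rm hi})$ of the fan at $\theta_c=\operatorname{time}(w_0)$, stopped at $\partial P$. Here $\alpha_{\rm lo}$ is the direction of the last edge of $\pi(s,m)$, and $\alpha_{\rm hi}$ is the direction in which $\pi(s,w_k)$ leaves $C$.

Each such ray is the last edge of a geodesic from a source $\sigma$ to the open arc $(w_0,w_k)$. The source is $t$ for the first family and $s$ for the second.

The origin of the ray is not in that open arc. For the second family, note that $w_0$ lies between the left limit of $x(\cdot)$ at $\theta_c$ and $m$. The arc between these two points bounds a pocket cut off by a piece of $\ell(\theta_c)$, and $\pi(s,m)$ does not enter this pocket.

**Lemma 8.** *After $O(\log n)$ setup, the following can be done in time depending only on the number of cells of $W$. Given a ray $\mu$, return a cell $X(\mu)$ and mark at most three cells, with this guarantee. Let $\mu^*$ be any ray of the same family whose end $x^*$ is in no marked cell. If $\mu\le\mu^*$, then $X(\mu)$ lies before $x^*$. If $\mu\ge\mu^*$, then $X(\mu)$ lies after $x^*$.*

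*Proof.* We first give a fallible test of whether $\mu$ ends before or after a cell boundary $w_j$, where $0<j<k$.

*The meeting point with $\Pi$.* The path $\Pi$ separates $\sigma$ from the open arc, so $\mu$ meets $\Pi$ in exactly one point $z$. During setup, compute the core of $\sigma,w_0,w_k$. The origin of $\mu$ lies on $\pi(\sigma,w_0)$ or on $\pi(\sigma,w_k)$, according as the geodesic turns left or right there.

If the origin is at or beyond a corner on $\Pi$, it equals $z$, and its distance from $\sigma$ gives its position on $\Pi$. Otherwise $\mu$ is a tangent of this core, and its line meets the side on $\Pi$ only at $z$. In either case, distances and a side-of-line test compare $z$ with any stored vertex of $\Pi$ in constant time.

*Exact cases.* Let $\Delta$ be the core of $w_0,w_k,w_j$, with corresponding corners $c_0,c_k,c_j$.

- If $z$ precedes $c_0$, then $\mu$ ends before $w_j$.
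- If $z$ follows $c_k$, then $\mu$ ends after $w_j$.
- If $z\in\{c_0,c_k\}$, then $z$ is the origin of $\mu$, and we compare $\mu$ with the first edge of $\pi(z,w_j)$.

*The remaining case.* Here $\mu$ enters $\Delta$ through the side $c_0c_k$. It ends before $w_j$ exactly when it leaves through the side $L=\pi(c_0,c_j)$. Suppose that $c_j$ is left of the line of $\mu$; the other case is the mirror image. Then:

$(*)$ *$\mu$ leaves through $L$ if and only if $c_0$ is left of the line and some vertex of $L$ is right of it.*

If $\mu$ leaves through $L$, then $L$ crosses the line from left to right and must cross back to reach $c_j$. A convex chain has no third crossing, so $c_0$ is on the left. Conversely, suppose that $L$ crosses the line twice. By (G2), the line meets $\Delta$ in two segments, each with an end on $L$. One of these is traversed by $\mu$. This proves $(*)$.

Call an edge of $L$ *known* if it is the first or last edge, or equals $e(i,j)$ for a cell boundary $w_i<w_j$. The inner vertices of $L$ are left turns, so they lie in order on the arc $(w_0,w_j)$. If an edge $pq$ joins two inner vertices and $p\le w_i<q$, then $\pi(w_0,w_i)$ follows $L$ up to $p$ and no further, so $pq=e(i,j)$. Hence the vertices between two consecutive known edges lie in one cell.

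The test answers according to $(*)$, but inspects only the ends of known edges. If two consecutive known edges head rightward and then leftward relative to $\mu$, it marks the cell containing the vertices between them. By convexity there is at most one such pair.

*Errors.* In this case the only possible error is a wrong answer "after". When it occurs, all vertices of $L$ right of the line lie between those two known edges.

Suppose also that $\mu\le\mu^*$ and $x^*<w_j$. Then $\mu^*$ meets $\Pi$ between $z$ and $c_k$, weakly right of the line of $\mu$. Its direction is weakly clockwise from that of $\mu$, by less than $180^\circ$. So it crosses $L$ weakly right of the line. The crossed edge $pq$ therefore lies between the two known edges. Since $p<x^*<q$, the marked cell contains $x^*$.

In the mirror case the only possible error is a wrong answer "before", and the mirror conclusion holds.

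*The cell $X(\mu)$.* Use the answers "after" at $w_0$ and "before" at $w_k$. Choose a cell with "after" at its left boundary and "before" at its right boundary. Mark it, and keep the marks of these two tests.

Let $\mu\le\mu^*$, with $x^*$ in no marked cell. The answer "after" at the left boundary, whether right or wrong, implies that this boundary precedes $x^*$. The cell itself is marked, so all of it precedes $x^*$. The other direction is symmetric. ∎

## 6. Estimators

The query maintains an interval $J\subseteq J_0$ that contains $[\theta^-,\theta^+]$.

An *estimator* for $s$ has $O(1)$ targets and a threshold $\theta_s\le\theta^-$, none of which the algorithm knows. Given a generic $\theta\in J$ with its pivot, it returns a value $U(\theta)$ and marks $O(1)$ cells. Its running time depends only on the number of cells. Unless it hits, it guarantees:

- **(U1)** if $\theta<\theta_s$, then $U(\theta)\le f(\theta^-)$;
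- **(U2)** if $\theta>\theta^+$, then $U(\theta)\ge f(\theta^+)$.

If $s$ is idle, the constant $U=f$ is an estimator with $\theta_s=\theta^-$. Otherwise we use one of four estimators, each of which is set up in $O(\log n)$ time.

### 6.1 Three estimators that search a fan

Take the fan at some $\theta_c\le\inf J$, and a test $Q(\alpha)$ that includes the condition $\alpha>\theta-90^\circ$. Find a switch of $Q$ by discrete search. Let $\hat\alpha$ be the direction of its true probe, and return $U=\varphi(\hat\alpha,\theta)$.

For each estimator we will exhibit directions $\alpha^\pm$ such that, unless the evaluation of $Q$ hits:

- **(A1)** if $\theta<\theta_s$, then $\gamma^-$ meets $B(\theta)$ on ray $\alpha^-$, and $Q$ is true at probes above $\alpha^-$;
- **(A2)** ray $\alpha^+$ reaches $B(\theta^+)$, and if $\theta>\theta^+$, then $Q$ is false at probes below $\alpha^+$.

The atom containing $\alpha^-+0$ is a target. Once it has been guessed, we use continuous search in that atom instead. If $\hat\alpha$ is then the right end of the atom, we replace it by $\theta_c$.

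These conditions suffice. Under (A1), the false probe is not above $\alpha^-$. So $\hat\alpha\le\alpha^-$, unless the marked fan cell contains the target. Lemma 6(a) then gives $U\le\varphi(\alpha^-,\theta)\le f(\theta^-)$. Under (A2) we have $\hat\alpha\ge\alpha^+$, and Lemma 6(b) gives $U\ge f(\theta^+)$.

**The free estimator.** Assume that $h>x^+$ and that every vertex of $\gamma^-$ off $\pi$ is at or before $m$. Put $\theta_s=\theta^-$, and let $Q$ be just the condition $\alpha>\theta-90^\circ$.

Since $h\neq x^-$, the path $\gamma^-$ is perpendicular to $B(\theta^-)$. So $\Gamma$ crosses $B(\theta^+)$ in direction $\theta^--90^\circ$, and at the crossing the distance from $s$ decreases toward the pivot. Hence $\gamma^+$ lies weakly right of $\Gamma$ and is perpendicular to $B(\theta^+)$. Its vertices off $\pi$ are vertices of $\gamma^-$.

The last edges of $\gamma^\pm$ are therefore the fan rays $\alpha^\pm=\theta^\pm-90^\circ$. Conditions (A1) and (A2) follow.

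**The edge estimator.** Assume that $x(\theta)$ lies on one known edge $E$ for all $\theta\in J$. At setup put $\theta_c=\inf J$ and $\theta_s=\theta^-$. Let $Q$ also require that $x(\theta)$ is left of the line of ray $\alpha$.

There are no vertices in $(m,x^+]$, so the last edges of $\gamma^\pm$ are fan rays $\alpha^\pm$. If $\theta<\theta^-$, every ray above $\alpha^-$ reaches $B(\theta)$. Together with (S), this gives (A1).

For (A2), let $\theta>\theta^+$ and $\alpha<\alpha^+$. If $\gamma^+$ is perpendicular, then $\alpha<\theta-90^\circ$ and $Q$ is false. Otherwise ray $\alpha^+$ meets $E$ at $x^+$. The point $x(\theta)$ lies further along $E$, so it is weakly right of that ray. It also lies above $\lambda(\theta_c)$, where the rays of the fan diverge. So it is right of ray $\alpha$, and $Q$ is false.

**Contacts.** For the remaining two estimators we have a prepared sequence $W$ with
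$$w_0<x^-<x^+<w_k,\qquad J\subseteq(\operatorname{time}(w_0),\operatorname{time}(w_k)).$$
The *contacts* $y_1<\dots<y_r$ are the turning vertices of $\gamma^-$ in $[w_0,w_k]$, together with $h$ if $h\le x^+$. For a contact $y$, put
$$\operatorname{thr}(y)=\operatorname{time}(\min\{y,x^-\})\le\theta^-.$$

**The first-contact estimator.** Assume that a contact exists and that $\theta_s:=\operatorname{thr}(y_1)>\operatorname{time}(w_0)$. Use the fan at $\operatorname{time}(w_0)$. Let $Q(\alpha)$ be true when both of the following hold:

- $\alpha>\max\{\theta-90^\circ,\alpha_{\rm lo}\}$;
- $\alpha>\alpha_{\rm hi}$, or the cell $X(\text{ray }\alpha)$ is not before the cell $X(B(\theta))$.

The assumption implies $y_1>m$. So the edge of $\Gamma$ that ends at $y_1$ lies on a fan ray $\alpha^->\alpha_{\rm lo}$.

Since $y_1\le x^+<w_k$, the path $\pi(s,x^+)$ leaves $C$ along a ray $\alpha^+\in[\alpha^-,\alpha_{\rm hi}]$. That edge ends at a point $p^+\in[y_1,x^+]$, which is either a left turn or $x^+$ itself. The ray $\alpha^+$ is a tangent of the funnel from $s$ to $B(\theta^+)$, so it reaches that chord.

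The rays $\alpha^--0$ and $\alpha^+-0$ end at $y_1-0$ and $p^+-0$. As additional targets take the gaps containing
$$x(\theta_s-0),\qquad y_1-0,\qquad p^+-0,\qquad x^+ .$$

Suppose that there is no hit, and apply Lemma 8.

Let $\theta<\theta_s$. Then $x(\theta)<y_1$, so $\gamma^-$ meets $B(\theta)$ on ray $\alpha^-$. The cell $X(B(\theta))$ lies before $x(\theta_s-0)$, hence before $y_1$. For $\alpha^-<\alpha<\alpha_{\rm hi}$, the cell $X(\text{ray }\alpha)$ lies after $y_1-0$. Together with (S), this gives (A1).

Let $\theta>\theta^+$. Then $X(B(\theta))$ lies after $x^+$. For $\alpha_{\rm lo}<\alpha<\alpha^+$, the cell $X(\text{ray }\alpha)$ lies before $p^+-0$, hence before $x^+$. This gives (A2).

### 6.2 The last-contact estimator

Assume that $y_1$ is a known vertex and that $\theta_s:=\operatorname{thr}(y_r)>\operatorname{thr}(y_1)$.

Extend the edge of $\gamma^-$ that enters $y_1$ to a point $h_1\in\partial P$. Call the arc $[y_1,h_1]$ the *shadow*. It contains $h$ and all the contacts. Geodesics from $s$ to the shadow pass through $y_1$.

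Geodesics from $w_0$ to the shadow also pass through $y_1$. Indeed, $w_0\le y_1$, so $\pi(w_0,y_1)$ arrives from weakly left of $\pi(s,y_1)$, and its continuation into the shadow is locally shortest. Thus, beyond $y_1$, the geodesics from $s$ and from $w_0$ to a shadow point coincide, and their lengths differ by a known constant.

**Procedure.** Compute $X(B(\theta))$. Mark the cells containing $y_1+0$ and $h_1$, if they exist. Call a cell $I=[w_i,w_j]$ *usable* if:

- it lies in the shadow and is not before $X(B(\theta))$;
- the edge $e(I):=e(i,j)$ exists and is not on $\pi(w_k,w_j)$;
- the direction of $e(I)$ lies in $[\theta-90^\circ,\theta)$.

Let $y(I)$ be the point of $e(I)$ nearest to the line $\lambda(\theta)$. Return the minimum of $d(s,y(I))$ over the usable cells, or $\infty$ if there is none. Mark the first usable cell whose edge starts strictly below $\lambda(\theta)$, if there is one.

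The targets are the gaps containing $x(\theta_s-0)$, $y_r-0$ and $x^+$. Suppose that there is no hit.

**Proof of (U2).** By Lemma 8, every usable cell $I=[w_i,w_j]$ lies after $x^+$. So $\pi(s,w_i)$ and $\pi(s,w_j)$ both pass through $y_1$ and cross $B(\theta^+)$, the first weakly left of the second.

The vertices of $\pi(s,w_j)$ between $y_1$ and its crossing lie on the left side of the funnel to $B(\theta^+)$. They are therefore shared by $\pi(s,w_i)$. Hence $e(I)$ is the crossing edge or a later edge.

The crossing point is below $\lambda(\theta)$, and $e(I)$ rises. So $y(I)$ is at or after the crossing, and $d(s,y(I))\ge f(\theta^+)$.

**Proof of (U1).** Let $I^*=[w_i,w_j]$ be the cell containing $y_r-0$. It is unmarked, so it lies in the shadow. By Lemma 8 it is after $X(B(\theta))$.

*Step 1: $I^*$ is usable.* The path $\pi(s,y_r)\subseteq\Gamma$ lies between $\pi(s,w_i)$ and $\pi(s,w_j)$, and $\pi(s,w_i)$ avoids $y_r$. So $e(I^*)$ exists and starts at a contact $p\ne y_r$, which is a left turn of $\gamma^-$. Its direction is between those of the two edges of $\gamma^-$ at $p$. By (S), this direction is in the required range.

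The edge $e(I^*)$ is thus tangent to the left side of the funnel to $B(\theta^-)$. Its forward extension reaches $B(\theta^-)$. Its backward extension from $p$ is a chord below $\lambda(\theta^-)$.

A geodesic that bends at $p$ into $e(I^*)$ must come from the side of this chord that does not contain $e(I^*)$. That side lies in the near part of $B(\theta^-)$, and $w_k$ does not. So $e(I^*)$ is not on $\pi(w_k,w_j)$, and $I^*$ is usable.

If $p$ is not strictly below $\lambda(\theta)$, then $U\le d(s,p)\le f(\theta^-)$, and we are done. Otherwise the procedure marks a first usable cell $I=[w_{i'},w_{j'}]$ whose edge starts below the line. Since there is no hit, $I$ is strictly before $I^*$.

The point $y=y(I)$ is weakly below $\lambda(\theta)$. It remains to show that $d(s,y)\le f(\theta^-)$. After $y_1$, the path $\Gamma$ rises relative to $\lambda(\theta)$, and $\gamma^-$ ends above that line. So the claim holds if $y\in\Gamma$. Otherwise $\pi(s,y)$ branches off $\Gamma$ to the left at a contact $p_0\neq y_r$.

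*Step 2: $\pi(p_0,y)$ turns only left, and its directions lie in $[\theta-90^\circ,\theta)$.* Consider the core of $w_0,w_k,w_{j'}$. Since $w_{j'}<y_r<w_k$, the path $\pi(w_0,y_r)$ lies between $\pi(w_0,w_{j'})$ and $\Pi$. So the corner $c_0$ is at or before $p_0$.

Since $e(I)$ is not on $\pi(w_k,w_{j'})$, the path $\pi(p_0,y)$ lies on the side from $c_0$ to $c_{j'}$. The edge of $\Gamma$ leaving $p_0$ is a tangent of the core at $p_0$. By (G2), the directions from this edge along $\pi(p_0,y)$ turn left by less than $180^\circ$ in total. The first and the last of these directions lie in $[\theta-90^\circ,\theta)$, so all of them do.

*Step 3: comparing lengths.* Draw $\lambda(\theta)$ pointing east. Both $\pi(p_0,y)$ and $\gamma^-$ rise from $p_0$. The path $\gamma^-$ starts further east, and the two do not meet again. So $\gamma^-$ contains a point $y'$ due east of $y$.

Let $K$ be the union of the westward half-lines that start on $\pi(p_0,y)$. By Step 2, $K$ is convex and $y$ is an easternmost point of it. Nearest-point projection onto $K$ does not increase length. It fixes $p_0$, sends $y'$ to $y$, and maps $\pi(p_0,y')$ onto $\pi(p_0,y)$. Hence
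$$d(s,y)\le d(s,y')\le f(\theta^-).\qquad∎$$

## 7. Proof of Theorem 1

### One run

Suppose that we have estimators $U_s$ and $U_t$ for the two sides. Their thresholds satisfy $\theta_s\le\theta^-<\theta^+\le\theta_t$. Put $Z=[\theta_s,\theta_t]$.

Regard $J$ as a list whose separators are the edges of $\pi$, with the atom containing $\theta^-$ as a target. Find a switch of the test
$$\kappa_s(U_s(\theta))\ge\kappa_t(U_t(\theta)),$$
and report the parameters $\beta\le\beta'$ of its two probes. Use discrete search until the target atom of $J$ is known, and continuous search afterwards.

Suppose that neither estimator hits at these two probes. By (U1), (U2), their mirror images and (1), a probe below $\theta_s$ is false and a probe above $\theta_t$ is true. So $\beta\le\theta_t$ and $\beta'\ge\theta_s$.

In continuous search, $\beta=\beta'\in Z$. In discrete search, either one of $\beta,\beta'$ lies in $Z$, or the marked cell between them contains $\theta^-$.

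The number of marks is an absolute constant, so Lemma 3 applies. In $O(\log n)$ time we guess one of the following.

1. **The target atom of $J$.** Either its right end lies in $[\theta^-,\theta^+]$ and we are done, or we restrict $J$ to it. This happens at most once.
2. **The target atom of a fan.** This happens at most once per estimator.
3. **A parameter in $Z$.** It lies in $[\theta_s,\theta^+]$ or in $[\theta^-,\theta_t]$.
4. **A target gap,** say for $s$. All target points for $s$ lie in the arc $[x(\theta_s-0),x^+]$. If an end $w$ of the gap lies in this arc, then $\operatorname{time}(w)\in[\theta_s,\theta^+]$. Otherwise the gap contains $[x^-,x^+]$.

So after $O(1)$ runs we are done, or one side *advances*. For $s$, advancing means that we obtain a gap containing $[x^-,x^+]$ or a parameter in $[\theta_s,\theta^+]$. If $\theta_s=\theta^-$, such a parameter finishes the query.

### The sequence of estimators

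An idle side uses its constant estimator throughout. Any other side, say $s$, descends the hierarchy of Lemma 7, keeping a node that contains $[x^-,x^+]$. At each step we guess whether an end $w$ of the new node lies in $[x^-,x^+]$. If so, $\operatorname{time}(w)$ finishes the query. If not, we restrict $J$ to the parameters whose chords end in that node.

At a node with $O(1)$ children, guess a child. At a leaf, use the edge estimator. At a node with a prepared sequence, proceed as follows, moving to the next level whenever a gap containing $[x^-,x^+]$ is obtained.

**(a)** Guess whether there is a contact. If there is none, use the free estimator with $\theta_c=\operatorname{time}(w_0)$.

**(b)** Otherwise obtain a parameter $\theta'\in[\operatorname{thr}(y_1),\theta^+]$. Either $\operatorname{time}(w_0)$ is one, or the first-contact estimator applies.

If $\theta'\ge\theta^-$, we are done. Otherwise $y_1$ is a vertex, and $x(\theta'+0)$ lies in $[y_1,x^-]$, hence in the shadow. So $y_1$ is the first point of $\pi(s,x(\theta'+0))$ on the arc $[w_0,w_k]$. The vertices of this path on that arc form a suffix, so binary search finds $y_1$.

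**(c)** Obtain a parameter $\theta''\in[\operatorname{thr}(y_r),\theta^+]$. Either $\theta'$ is one, or the last-contact estimator applies.

If $\theta''\ge\theta^-$, we are done. Otherwise $y_r\ne h$, so $h>x^+$. Moreover, every vertex of $\gamma^-$ off $\pi$ is at or before the point $m$ of the fan at $\theta''$. Restrict $J$ to the parameters above $\theta''$, and use the free estimator with $\theta_c=\theta''$.

All case distinctions here are made by guessing. The constant, free and edge estimators have threshold $\theta^-$ and no target gaps, so an advance for one of them finishes the query.

The hierarchy has constant depth, so each side uses $O(1)$ estimators. Hence there are $O(1)$ runs and guesses, each taking $O(\log n)$ time, and the correct branch proposes a parameter in $[\theta^-,\theta^+]$.

As noted in Section 4.2, the $O(1)$ proposals therefore include $\tau^*$. For each proposal $\tau$, compute $\ell(\tau)$ by ray shooting and find its points closest to $s$ and $t$. By Lemma 4, the best of these pairs is optimal. The preprocessing is that of Section 2 and Lemma 7, which is linear.

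### Optimality

Take a comb polygon, a fixed point $s$, and a line crossing $\Theta(n)$ teeth, such that each tooth contains both a point of the line that sees $s$ and one that does not. As $t$ moves along the line, the unweighted optimum alternates $\Omega(n)$ times between zero and positive. By Ben-Or's theorem [3], an algebraic computation tree deciding whether it is zero has depth $\Omega(\log n)$, even if the tree depends on $P$. ∎

## 8. Proof of Corollary 2

Compute the unweighted min-max value $\rho$. If $\rho=0$, we are done. Let $a$ and $b$ be the distances travelled by $s$ and $t$ in a min-sum optimum. Then $\rho\le a+b\le2\rho$.

For each multiple $\delta$ of $\varepsilon\rho$ in $[-2\rho,2\rho]$, use Theorem 1 to minimize $\max\{d(s,s')+\delta,\ d(t,t')\}$. Return the pair with the smallest sum of distances.

One of these values satisfies $|\delta-(b-a)|\le\varepsilon\rho$. For its solution,
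$$d(s,s')+d(t,t')\le2\max\{a+\delta,b\}-\delta=a+b+|\delta-(b-a)|\le(1+\varepsilon)(a+b).$$
There are $O(1/\varepsilon)$ queries. ∎
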